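\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title[Iterated integrals and mapping class groups]{Iterated integrals and the stable cohomology of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be the mapping class group of a genus $g$ surface with one boundary component, $\pi$ the fundamental group of that surface, and $I\subset\Q\pi$ the augmentation ideal. We compute, for every $N$, the stable cohomology of $\Ga$ with coefficients in the module $(\Q\pi/I^{N+1})^*$ of iterated integrals of length $\leq N$, and more generally in the polynomial functions of degree $\leq N$ on $\pi^r$. As $N\to\infty$ all twisted Miller--Morita--Mumford classes of positive degree die, and the cohomology becomes the free $\Q[\kappa_1,\kappa_2,\ldots]$-module on the invariant functions.

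We count these invariant functions in terms of Stirling numbers. For $r=1$ this gives a closed formula and an explicit basis, in all orders, for the spaces of descending arrow diagrams in the theory of long virtual knots.

\smallskip
\noindent{\sc Mathematics Subject Classifications} (2020). 57K20, 55R40, 18G85, 57K16.

\noindent{\sc Key words}. Mapping class groups, moduli spaces of curves, iterated integrals, chord diagrams.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component, $\pi$ its fundamental group based on the boundary, and $\Ga$ its mapping class group. A function $\pi^r\to\Q$ is called {\it polynomial of degree $\leq N$} if its linear extension kills the $(N+1)$-st power of the augmentation ideal of $\Q[\pi^r]$. Such functions form finite-dimensional $\Ga$-modules
$$
\Q=\Pol^r_0\subset \Pol^r_1\subset\Pol^r_2\subset\ldots,
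$$
whose union is the coordinate ring of the unipotent completion of $\pi^r$. In particular, $\Pol^1_N=(\Q\pi/I^{N+1})^*$ is the space of K.-T.\ Chen's homotopy invariant iterated integrals of length $\leq N$ \cite{Che}. We say that a statement about these modules holds {\it stably} if, for each fixed $r$, $N$ and cohomological degree, it holds for all large $g$. By the theorems of J.\ Harer \cite{Ha} and of I.\ Madsen and M.\ Weiss \cite{MW}, the ring $H^\bu(\Ga;\Q)$ is stably equal to
$$
\cK:=\Q[\kappa_1,\kappa_2,\ldots],\qquad |\kappa_i|=2i.
$$

The stable cohomology of $\Ga$ with coefficients in the tensor powers of $H:=H^1(\Sigma;\Q)$ is known from the work of E.\ Looijenga \cite{Lo} and N.\ Kawazumi \cite{Ka}. It is a free $\cK$-module on infinitely many products of twisted Miller--Morita--Mumford classes. Much less is known when the Torelli group acts non-trivially on the coefficients. The general stability theorems \cite{RW} do not identify the stable groups, and the closest computation known to us is the one by N.\ Kawazumi and A.\ Souli\'e \cite{KS} for the homology of the unit tangent bundle, a non-split extension built from $H$ and $\Q$. The modules $\Pol^r_N$ have tensor powers of $H$ as graded pieces, and together they detect every element of $\Ga$. To the best of our knowledge their stable cohomology has not been determined for $N\geq 2$. We determine it for all $N$ and $r$.

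\medskip

{\sc Theorem A}. {\it Stably, the cup product
$$
\cK\ot(\Pol^r_N)^\Ga\longrightarrow H^\bu(\Ga;\Pol^r_{N+1})
$$
is injective, and its image equals the image of $H^\bu(\Ga;\Pol^r_N)$. Hence the stable cohomology groups satisfy
$$
\varinjlim_N H^\bu(\Ga;\Pol^r_N)=\cK\ot\varinjlim_N\,(\Pol^r_N)^\Ga.
$$}

The first instance of this phenomenon goes back to S.\ Morita \cite{Mo}, who wrote the generator of $H^1(\Ga;H)$ as the coboundary of a quadratic function on $\pi$. Theorem A says that, modulo products of $\kappa$-classes with invariant functions, {\it every} stable class becomes a coboundary once the polynomial degree is raised by one.

The invariant functions themselves are plentiful. Let $c(n,r)$ be the number of permutations of $n$ elements with $r$ cycles.

\medskip

{\sc Theorem B}. {\it Stably, the quotient $(\Pol^r_N)^\Ga/(\Pol^r_{N-1})^\Ga$ vanishes for $N$ odd. For $N=2b$ its dimension $w^r_b$ is given by
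\begin{equation}\label{series}
\sum_{b\geq 0}w^r_b\,x^b=\sum_{n\geq r}c(n,r)\,x^{n-r}(1-x)^n.
\end{equation}}

For one loop one gets $w^1_0,w^1_1,\ldots=1,0,0,1,6,34,216,1566,\ldots$. We explain in \S\ref{knots} that these numbers also count the weight systems of descending long virtual knots. D.\ Bar-Natan, I.\ Halacheva, L.\ Leung and F.\ Roukema \cite{BHLR} found the latter dimensions by computer in orders $\leq 5$.

To describe the answer at a finite level, define integers $a(b,k)$ by
\begin{equation}\label{abk}
\sum_{b,k\geq 0}a(b,k)\,x^b\frac{y^k}{k!}=\exp\left(\frac{e^{xy}-1}{x(1-x)}-y\right).
\end{equation}

\medskip

{\sc Theorem C}. {\it Stably, $H^\bu(\Ga;\Pol^r_N)$ is a free $\cK$-module. A basis consists of $\sum_{2b\leq N}w^r_b$ elements of degree $0$ and, for each integer $b>N/2$, of
$$
\sum_{k=0}^N(-1)^{N-k}\binom{k+r-1}{k}a(b,k)
$$
elements of degree $2b-N$.}

\medskip

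The proofs have two ingredients: (a) a complex of weighted partitions, assembled in \S 2 from the cohomology of moduli spaces of surfaces with marked points, and (b) the fact, proven in \S 3, that its homology consists of linear combinations of chord diagrams only. Part (a) is standard. Weighted partitions and the rules for contracting them come from \cite{Ka,KM}, and they also underlie the work on the stable Koszul property of the Torelli Lie algebra \cite{FNW,KR}.

The new part is (b). Its first step breaks the blocks of a partition into chains of chords, in the spirit of the monomial bases used for the triangular Lie algebras in \cite{BEER,Le}. In weight zero this step recovers the normal form of flat virtual diagrams studied by K.\ Chu \cite{Chu}. Its last step is a homological refinement of an equivalence relation on permutations whose classes were counted by R.\ Stanley \cite{St}; he obtained the series $\sum n!\,x^n(1-x)^n$.

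All our results concern based loops and the stable range. We do not compute the cohomology with coefficients in functions of free loops, and our lower bound on $g$ depends on $N$.

\subsection{Notation} We write $[k]$ for $\{1,\ldots,k\}$ and $\#B$ for the cardinality of a set $B$. Vector spaces and cohomology groups are taken over $\Q$. The integer $r\geq1$ is fixed from now on, and we abbreviate $\Pol^r_N$ to $V_N$, with $V_N=0$ for $N<0$.

\section{\bf Weighted partitions and moduli spaces of surfaces with marked points}

\subsection{The complex of weighted partitions}
A {\it weighted partition} $P$ of $[k]$ is a partition into non-empty blocks $B$, each equipped with an integer $w(B)\geq 0$. Its {\it order} is
$$
b(P):=\sum_B\left(\#B-1+w(B)\right).
$$
We call $P$ {\it reduced} if it has no singleton of weight zero. The integer $a(b,k)$ in (\ref{abk}) is the number of reduced weighted partitions of $[k]$ of order $b$.

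A block with two elements and weight zero is called a {\it chord}, and a singleton of weight one is called a {\it dot}. For reduced $P$ every term of the sum
\begin{equation}\label{defect}
2b(P)-k=\sum_B\left(\#B-2+2w(B)\right)
\end{equation}
is non-negative. The sum vanishes exactly when all blocks are chords.

For $1\leq i<k$ let $\mu_iP$ be the weighted partition of $[k-1]$ obtained by identifying the points $i$ and $i+1$. If they lie in different blocks, these blocks are united and their weights are added. If they lie in the same block, its weight grows by one. This operation preserves the order, and it sends reduced partitions to reduced ones.

Let $\sP_k$ be the vector space with basis the reduced weighted partitions of $[k]$ together with a subdivision of $[k]$ into $r$ consecutive, possibly empty, {\it segments}. Blocks are allowed to meet several segments. We put
$$
\p P:=\sum_i(-1)^i\mu_iP,
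$$
where the sum runs over those $i$ for which $i$ and $i+1$ lie in the same segment. This makes $\sP=\bigoplus_k\sP_k$ into a chain complex. It is the direct sum of the finite-dimensional subcomplexes $\sP(b)$ spanned by the partitions of order $b$, and $\sP(b)_k=0$ for $k>2b$.

\subsection{Reminder on the universal surface bundle (after \cite{BT,Ka,Lo})}
Let $E\to B\Ga$ be the universal bundle with fibre the interior of $\Sigma$. It is trivialized on a collar of the boundary, and a point of the collar gives a section $*$. On the $k$-th fibre power $E^k$ we have the vertical Euler classes $e_i$ of the factors and the classes $\Delta_{ij}$ dual to the diagonals $\{x_i=x_j\}$, all of degree $2$. To a weighted partition $P$ of $[k]$ we attach the class
$$
[P]:=\prod_{B=\{i_1<\ldots<i_m\}}e_{i_1}^{w(B)}\Delta_{i_1i_2}\cdots\Delta_{i_{m-1}i_m}\ \in\ H^{2b(P)}(E^k).
$$

We use the following consequence of Harer stability and the Madsen--Weiss theorem \cite{BT,Lo}: {\it the mapping class group of $\Sigma$ with $m$ distinct ordered interior marked points has stable cohomology $\cK[e_1,\ldots,e_m]$.}

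\subsubsection{\bf Lemma}\label{fibre} {\it Stably, the classes $[P]$ form a basis of the $\cK$-module $H^\bu(E^k)$. The restriction of $[P]$ to the diagonal $\{x_i=x_{i+1}\}\simeq E^{k-1}$ is $[\mu_iP]$. The classes with $P$ reduced form a basis of the joint kernel of the restrictions to the subspaces $\{x_i=*\}$, $i\in[k]$.}

\begin{proof}
Stratify $E^k$ according to which points coincide. The stratum of a partition with $m$ blocks is a classifying space of the mapping class group with $m$ marked points, so its stable cohomology is $\cK[e_1,\ldots,e_m]$. This lies in even degrees, and the strata are co-oriented of even codimension. Hence the Gysin sequences of the stratification split stably into short exact sequences. The class $[P]$ is the push-forward of the monomial $\prod_B e_B^{w(B)}$ from the closure of the corresponding stratum, which gives the first claim.

On the diagonal $\{x_i=x_j\}$ the class $\Delta_{ij}$ restricts to $e_i$. Moreover, a product $\Delta_{ij}\,y$ depends only on the restriction of $y$ to that diagonal. These two facts give the second claim.

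The section $*$ is framed and is joined to the boundary by a fibrewise proper ray. Therefore $e_i$ and all $\Delta_{ij}$ vanish on $\{x_i=*\}$. The restriction to this subspace thus kills $[P]$ unless $\{i\}$ is a singleton of weight zero, in which case it erases that singleton. The last claim follows.
\end{proof}

\subsection{The connecting homomorphisms}
Consider the $\cK$-linear long exact sequence
$$
H^\bu(\Ga;V_{N-1})\to H^\bu(\Ga;V_N)\xrightarrow{\,q_N\,}H^\bu(\Ga;V_N/V_{N-1})\xrightarrow{\,\delta_N\,}H^{\bu+1}(\Ga;V_{N-1}).
$$

\subsubsection{\bf Proposition}\label{E1} {\it Stably there are isomorphisms of $\cK$-modules
$$
H^\bu(\Ga;V_N/V_{N-1})\simeq\cK\ot\sP_N
$$
which place $\sP(b)_N$ in cohomological degree $2b-N$ and identify $q_{N-1}\delta_N$ with $\pm\p$.}

\begin{proof}
Let $A=\Q\oplus\bar A$ be the augmented dg algebra of normalized cochains of the group $\pi$, with its natural action of $\Ga$. Filter its bar construction $\mathrm{B}A=\bigoplus_k(\bar A[1])^{\ot k}$ by the length $k$. Send a polynomial function $f$ on $\pi$ to the element of $\mathrm{B}A$ whose component of length $k$ is
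$$
(\gamma_1,\ldots,\gamma_k)\longmapsto f\left((\gamma_1-1)\cdots(\gamma_k-1)\right).
$$
With the usual signs this element is a cocycle, because
$$
(\gamma-1)(\gamma'-1)=(\gamma\gamma'-1)-(\gamma-1)-(\gamma'-1).
$$
As $\pi$ is free, the cohomology of $\bar A$ is $H$ in degree one, and $(I^k/I^{k+1})^*=H^{\ot k}$. So we have obtained a $\Ga$-equivariant filtered quasi-isomorphism $\bigcup_N\Pol^1_N\to \mathrm{B}A$. Its $r$-th tensor power is a filtered quasi-isomorphism $\bigcup_NV_N\to(\mathrm{B}A)^{\ot r}$.

It follows that $H^p(\Ga;V_N/V_{N-1})$ is a direct sum of copies of the hypercohomology group $H^{p+N}(\Ga;\bar A^{\ot N})$, one for each subdivision of $[N]$ into $r$ segments. The map $q_{N-1}\delta_N$ is induced by the alternating sum of the multiplications of neighbouring factors inside a segment.

The space $E^N$ is a classifying space of $\pi^N\rtimes\Ga$, so the cross product identifies $H^\bu(\Ga;A^{\ot N})$ with $H^\bu(E^N)$. Multiplication of neighbouring factors becomes restriction to a diagonal. The summand $H^\bu(\Ga;\bar A^{\ot N})$ becomes the joint kernel of the restrictions to the subspaces $\{x_i=*\}$. It remains to apply Lemma \ref{fibre}.
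\end{proof}

\section{\bf From weighted partitions to chord diagrams}

\subsection{The dual complex}
Let $(\sC(b),d)$ be the cochain complex dual to $\sP(b)$. We denote the elements of the dual basis by the same symbols $P$. Then $dP$ is the sum, over all points $i$ and with the sign $(-1)^i$, of all ways to split $i$ into two neighbouring points of its segment. The splittings of a point of a block $B$ are of two kinds:
\begin{itemize}
\item[(i)] the block breaks into two blocks, one for each new point, which share the other points and the weight of $B$, neither of them being a singleton of weight zero;
\item[(ii)] both new points stay in one block, of weight $w(B)-1\geq 0$.
\end{itemize}
Accordingly $d=d'+d''$, where $d'$ preserves the {\it total weight} $\sum_Bw(B)$ and $d''$ lowers it by one. An end of a chord admits no splitting. A dot admits exactly one, which is of kind (ii) and produces a {\it short} chord, that is, a chord joining two neighbours in one segment.

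\subsubsection{\bf Theorem}\label{main} {\it The cohomology of $\sC(b)$, and hence the homology of $\sP(b)$, is concentrated in degree $k=2b$. Its dimension is the number $w^r_b$ defined by (\ref{series}).}

\medskip

The proof occupies \S\S\ref{step1}--\ref{count}.

\subsection{Normal diagrams}\label{step1}
A {\it dotted diagram} is a basis element all of whose blocks are chords or dots. We read it as a word, cut into $r$ segments, in the letters $\sL$ (left end of a chord), $\sR$ (right end of a chord) and $\bu$ (dot). A gap between two neighbouring letters of one segment is called {\it collapsible} if these letters read
$$
\sR\sL,\qquad \sR\bu\qquad\text{or}\qquad \bu\bu.
$$
A dotted diagram with no collapsible gaps is called {\it critical}. A critical diagram with no dots is called {\it normal}.

Thus each segment of a normal diagram reads $\sL\cdots\sL\,\sR\cdots\sR$, where either string may be empty. We call the place between the two strings the {\it centre} of the segment. A critical diagram is obtained from a unique normal diagram by putting at most one dot immediately before each left end and at most one dot at each centre. So the places available for dots are indexed by the chords and the segments.

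\subsubsection{\bf Lemma}\label{critical} {\it The classes of the critical diagrams of order $b$ form a basis of $H^\bu(\sC(b),d')$.}

\begin{proof}
We work with the dual differential $\p'$, which identifies only points of different blocks.

{\sc Step 1}: we encode a reduced weighted partition $P$ by a dotted diagram $D(P)$ and a set $J(P)$ of its collapsible gaps. Replace a singleton of weight $w$ by a string $\bu^w$ of $w$ dots. Replace the successive points of a block of weight $w$ with at least two elements by the strings
$$
\sL,\quad \sR\sL,\quad\ldots,\quad\sR\sL,\quad\sR\bu^w,
$$
and join each $\sL$ by a chord to the $\sR$ in the next string of that block. Let $J(P)$ be the set of gaps lying inside the strings. Conversely, take any dotted diagram and any set of its collapsible gaps. The maximal strings of letters joined by these gaps have precisely the above forms, and contracting them gives a reduced weighted partition. Hence $P\mapsto(D(P),J(P))$ is a bijection. It preserves the order and the total weight.

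{\sc Step 2}: we filter the complex. Let $\nu_1(P)$ be the number of pairs of letters of $D(P)$ consisting of an $\sL$ and a later $\sR$. Let $\nu_2(P)$ be the number of pairs consisting of a dot and a later end of a chord. Suppose that $i\in B$ and $i+1\in B'$ lie in one segment, with $B\neq B'$. We compare $\mu_iP$ with $P$.

(a) {\it One of $B$, $B'$ is a singleton.} The chords of $D(P)$ do not change. If $B'=\{i+1\}$ and $i=\max B$, then the dots do not move either. In all other cases the dots of the singleton move to the right past at least one end of a chord, so $\nu_2$ drops.

(b) {\it Neither block is a singleton, $i=\max B$ and $i+1=\min B'$.} Again the chords do not change. If $w(B)=0$, then $D(P)$ is unchanged. Otherwise the dots of $B$ move to the end of $B'$, and $\nu_2$ drops.

(c) {\it The remaining case.} Put
$$
s=\max(\min B,\min B')\leq i+1,\qquad t=\min(\max B,\max B')\geq i.
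$$
Then $s\leq i$ or $t\geq i+1$. Ignore the dots. The string of a point contains $\sR$ unless the point is first in its block, and it contains $\sL$ unless the point is last. Hence the word of $\mu_iP$ arises from the word of $P$ as follows. If $s\leq i$, the letter $\sR$ of the point $i+1$ moves left, to the front of the string of $s$. If $t\geq i+1$, the letter $\sL$ of the point $i$ moves right, to the end of the string of $t$. Neither move creates a new pair counted by $\nu_1$. The first move takes an $\sR$ past the letter $\sL$ of $s$, and the second takes an $\sL$ past the letter $\sR$ of $t$. So $\nu_1$ drops.

{\sc Step 3}: we compute the associated graded complex for the lexicographic filtration by $(\nu_1,\nu_2)$. By Step 2, the terms of $\p'$ which survive are exactly those which keep $D(P)$ and add one collapsible gap to $J(P)$. For a fixed dotted diagram we obtain the augmented cochain complex of the simplex whose vertices are its collapsible gaps. This is acyclic unless the diagram is critical.

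The critical diagrams of order $b$ and total weight $j$ all have $2b-j$ points. So the spectral sequence degenerates in each total weight. Every dotted diagram is a $d'$-cocycle, and the Lemma follows by duality.
\end{proof}

\subsection{A small subcomplex}\label{step2}
A {\it marked diagram} $(D,M)$ of order $b$ consists of a normal diagram $D$ with $b-\#M$ chords and a set $M$ whose elements are chords or segments of $D$. We attach to it a cochain $\langle D,M\rangle\in\sC(b)$ of degree $2b-\#M$ by the following two rules:
\begin{itemize}
\item[-] put a dot at the centre of each marked segment;
\item[-] replace the left end $\alpha$ of each marked chord by the sum
\begin{equation}\label{X}
\alpha\alpha+\bu\,\alpha+\alpha\,\bu.
\end{equation}
\end{itemize}
Here equal letters stand for points of the same block, so the first term of (\ref{X}) turns the chord into a block with three elements and weight zero.

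Two chords are called a {\it twin} if their left ends are neighbours in one segment and so are their right ends. A twin is either {\it nested}, $\alpha\beta\cdots\beta\alpha$, or {\it crossed}, $\alpha\beta\cdots\alpha\beta$. For a chord $m$ of $D$ let $D_m^{\,\parallel}$ and $D_m^{\times}$ be obtained by doubling $m$ into a nested and a crossed twin respectively. For a segment $m$ let $D_m$ be obtained by inserting a short chord at its centre. All these diagrams are again normal.

\subsubsection{\bf Lemma}\label{small} {\it The cochains $\langle D,M\rangle$ are linearly independent and satisfy
\begin{equation}\label{dS}
d\langle D,M\rangle=\sum_{\substack{m\in M\\ \text{segment}}}\pm\langle D_m,M\setminus m\rangle
+\sum_{\substack{m\in M\\ \text{chord}}}\pm\Big(\langle D_m^{\,\parallel},M\setminus m\rangle+\langle D_m^\times,M\setminus m\rangle\Big).
\end{equation}
The inclusion of their span $\sS(b)$ into $\sC(b)$ is a quasi-isomorphism.}

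\begin{proof}
All three terms of (\ref{X}) have two points. So the sign of a splitting made elsewhere does not depend on which term is chosen, and we may treat the marks one at a time. A marked segment gives a term of the first sum.

Consider a marked chord, and first split the two points displayed in (\ref{X}). Write $\alpha$ for the resulting chord which reaches the old right end, and $\beta$ for the other one. Up to a common sign, the three terms of (\ref{X}) give
$$
(\beta\alpha\beta+\alpha\beta\beta)-(\beta\beta\alpha+\beta\alpha\beta),\qquad \beta\beta\alpha,\qquad-\alpha\beta\beta,
$$
and these add up to zero. The old right end can be split only in the term $\alpha\alpha$. This gives the nested and the crossed twin with equal signs, and proves (\ref{dS}).

Now filter $\sC(b)$ by the total weight. The part of $\langle D,M\rangle$ of highest weight is obtained by using $\bu\,\alpha+\alpha\,\bu$ in place of (\ref{X}). One of its terms is the critical diagram with dots exactly in the places indexed by $M$. In every other term some of these dots are shifted by one place to the right. If such a term contains two neighbouring dots, then up to sign it is $d'$ of the partition in which they are replaced by one singleton of weight two. Otherwise it is critical.

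Hence the classes of the highest weight parts are related to the basis of Lemma \ref{critical} by a unitriangular matrix. This proves linear independence. It also shows that $\sS(b)\to\sC(b)$ is a quasi-isomorphism on the associated graded complexes, and therefore a quasi-isomorphism.
\end{proof}

\subsection{Cohomology of the small subcomplex}\label{step3}
The difficulty with (\ref{dS}) is that twins can overlap. We get around it by choosing the leading term according to a parity.

In each segment of a normal diagram number the left ends by $1,2,\ldots$, starting at the centre and going to the left. A twin whose left ends have numbers $t$ and $t+1$ is called {\it bad} if either $t$ is odd and the twin is crossed, or $t$ is even and the twin is nested. By a {\it flaw} of a normal diagram we mean a bad twin or a short chord.

\subsubsection{\bf Lemma}\label{flaws} {\it The cohomology of $\sS(b)$ is concentrated in degree $2b$. A basis is given by the normal diagrams with $b$ chords and no flaws.}

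\begin{proof}
First, two different flaws of a diagram have no common chord. Indeed, two twins with a common chord have left ends numbered $t,t+1$ and $t+1,t+2$. The right ends of the two outer chords are then the two neighbours of the right end of the common chord. So the twins are both nested or both crossed, and only one of them is bad. A twin containing a short chord has $t=1$ and is nested, so it is not bad.

Given a marked diagram $(D,M)$ of order $b$, insert a short chord at the centre of each marked segment and double each marked chord. The numbers of the new left ends do not depend on whether the doublings are nested or crossed. So there is exactly one way to make all the new twins bad. The result is a normal diagram $\widehat D$ with $b$ chords in which $M$ has become a set of flaws. As flaws are disjoint, this is a bijection between the marked diagrams of order $b$ and the normal diagrams with $b$ chords equipped with an arbitrary set of flaws.

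In these terms (\ref{dS}) reads
$$
d(\widehat D,M)=\sum_{m\in M}\pm(\widehat D,M\setminus m)+\sum_{\substack{m\in M\\ \text{twin}}}\pm(\sigma_m\widehat D,M\setminus m),
$$
where $\sigma_m$ exchanges the right ends of the twin $m$. This exchange does not affect the other elements of $M$. Put
$$
\Phi(\widehat D):=\sum_{\text{chords}}(-1)^{t}\,y,
$$
where $t$ is the number of the left end of a chord and $y\in[2b]$ is the position of its right end. A bad twin contributes $-1$ to this sum, and after the exchange it contributes $+1$. Thus $\Phi(\sigma_m\widehat D)=\Phi(\widehat D)+2$.

Filtering by $\Phi$ therefore leaves only the first sum. For fixed $\widehat D$ that sum is the differential of the augmented chain complex of the simplex whose vertices are the flaws of $\widehat D$. This complex is acyclic unless $\widehat D$ has no flaws. All the surviving elements have degree $2b$, so the spectral sequence degenerates.
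\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{count}
The concentration in degree $2b$ follows from Lemmas \ref{small} and \ref{flaws}. It remains to find the Euler characteristic of $\sS(b)$.

Let $u(j,r)$ be the number of normal diagrams with $j$ chords on $r$ segments, with $u(0,0)=1$ and $u(j,0)=0$ for $j>0$. If the first segment is empty, we delete it. Otherwise the first point is a left end, and we delete its chord. The right end of that chord can be put back anywhere in the $r$ strings of right ends, which offer $j-1+r$ positions in all. Hence
$$
u(j,r)=u(j,r-1)+(j+r-1)\,u(j-1,r),
$$
which is the recursion for the Stirling numbers. So $u(j,r)=c(j+r,r)$.

Each of the $j+r$ chords and segments of such a diagram can be marked independently. A mark raises the order by one and changes the parity of the degree. So the generating function of the Euler characteristics is $\sum_jc(j+r,r)\,x^j(1-x)^{j+r}$, which is (\ref{series}). \hfill$\square$

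\section{\bf Stable cohomology with coefficients in polynomial functions}

\subsection{A short exact sequence}
Let $\sZ_N\subset\sP_N$ be the kernel of $\p$, and let $\sZ(b)_N$ be its part of order $b$. As in Proposition \ref{E1}, we give $\sZ(b)_N$ the cohomological degree $2b-N$.

\subsubsection{\bf Proposition}\label{ses} {\it For every $N\geq0$, the cup product and the map $q_N$ give stably an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cK\ot V_{N-1}^\Ga\longrightarrow H^\bu(\Ga;V_N)\longrightarrow\cK\ot\sZ_N\longrightarrow0.
\end{equation}}

\begin{proof}
For $N=0$ this is the Madsen--Weiss theorem. Assume the claim for $N-1$. In a given cohomological degree the argument below uses only finitely many instances of Proposition \ref{E1}, so it is valid for all large $g$.

{\sc Step 1}: the image of $q_N$ is $\cK\ot\sZ_N$. This image equals $\ker\delta_N$, which lies in $\cK\ot\sZ_N$ by Proposition \ref{E1}. By $\cK$-linearity it remains to lift each $z\in\sZ(b)_N$. If $2b>N$, then $z=\p y$ for some $y\in\sP_{N+1}$ by Theorem \ref{main}, so $z=\pm q_N(\delta_{N+1}y)$. If $2b=N$, then $\delta_Nz$ is a class of degree one in $\ker q_{N-1}=\cK\ot V_{N-2}^\Ga$. That space lies in even degrees, so $\delta_Nz=0$.

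{\sc Step 2}: the kernel of $q_N$ is $\cK\ot V_{N-1}^\Ga$. This kernel is the cokernel of $\delta_N$. By Step 1 we have $\ker\delta_N=\ker(q_{N-1}\delta_N)$. So $q_{N-1}$ maps the image of $\delta_N$ isomorphically onto $\cK\ot\p\sP_N$, and the induction hypothesis gives an exact sequence
$$
0\longrightarrow\cK\ot V_{N-2}^\Ga\longrightarrow\operatorname{coker}\delta_N\longrightarrow\cK\ot H_{N-1}(\sP)\longrightarrow0.
$$
By Theorem \ref{main}, the group $H_{N-1}(\sP)$ is the part of $\sZ_{N-1}$ of cohomological degree zero. By the induction hypothesis in degree zero, that part is $V_{N-1}^\Ga/V_{N-2}^\Ga$. The five lemma now shows that the cup product $\cK\ot V_{N-1}^\Ga\to\operatorname{coker}\delta_N$ is an isomorphism.
\end{proof}

\subsection{Proofs of Theorems A, B and C}
The image of $H^\bu(\Ga;V_N)$ in $H^\bu(\Ga;V_{N+1})$ is the kernel of $q_{N+1}$. So Theorem A follows from (\ref{exact}) with $N+1$ in place of $N$.

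In cohomological degree zero, (\ref{exact}) says that $V_N^\Ga/V_{N-1}^\Ga$ vanishes for odd $N$ and equals $H_{2b}(\sP(b))$ for $N=2b$. Together with Theorem \ref{main} this proves Theorem B.

Both outer terms of (\ref{exact}) are free over $\cK$, so the middle term is free on $V_{N-1}^\Ga\oplus\sZ_N$. If $2b>N$, then $\sP(b)$ is exact in all degrees $k\leq N$, so that
$$
\dim\sZ(b)_N=\sum_{k=0}^N(-1)^{N-k}\dim\sP(b)_k .
$$
Finally $\dim\sP(b)_k=\binom{k+r-1}{k}a(b,k)$, which proves Theorem C. \hfill$\square$

\subsection{Examples}
Take $r=1$. For $b\geq2$ one has
$$
a(b,0)=0,\quad a(b,1)=1,\quad a(b,2)=b,\quad a(b,3)=1+3(b-1)+\tbinom{b-1}{2}.
$$
So the stable cohomology with coefficients in $(\Q\pi/I^3)^*$ is freely generated over $\cK$ by the constant function and by $b-1$ classes in degree $2b-2$ for each $b\geq2$. For $(\Q\pi/I^4)^*$ the generators are the constant function and $\binom{b+1}{2}$ classes in degree $2b-3$ for each $b\geq 2$. The first non-constant invariant polynomial function of one loop has degree six.

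For $r=2$ the series (\ref{series}) starts with $1+x+3x^2$. The term $x$ is the algebraic intersection number of two loops.

\subsection{Descending long virtual knots}\label{knots}
Let again $r=1$. By (\ref{defect}), the degree $2b$ part of $\sC(b)$ is spanned by the diagrams of $b$ chords on a line. The degree $2b-1$ part is spanned by the partitions whose blocks are all chords except for one, which is either a dot or a block with three elements and weight zero.

The differential of a dot is a short chord. The differential of a block with three elements has six terms. Multiply each chord diagram by $(-1)^{\text{number of crossings}}$, and write $\rho_{ij}$ for a chord running from near the $i$-th point of the block to near the $j$-th one. Up to a common sign the six terms then become
$$
[\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}].
$$
Directing every chord from left to right, we see that $H^{2b}(\sC(b))$ is the space of descending arrow diagrams on a line modulo the six-term relation and the framing independence relation of \cite{BHLR}. Thus Theorem \ref{main} and Lemma \ref{flaws} give the following.

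\subsubsection{\bf Corollary} {\it The space of descending arrow diagrams with $b$ arrows on a line, modulo the six-term and framing independence relations, has dimension
$$
\sum_{j=0}^{b}(-1)^j\binom{b-j+1}{j}(b-j)!\,.
$$
The normal diagrams without flaws form a basis of it. For large $g$ its dual, the space of weight systems of order $b$, is isomorphic to $(\Pol^1_{2b})^\Ga/(\Pol^1_{2b-1})^\Ga$.}

\end{document}
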